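\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bm}{\mathbf}
\newcommand{\setR}{\mathbb{R}}
\newcommand{\disc}{\mathsf{disc}}
\newcommand{\herdisc}{\mathsf{herdisc}}
\newcommand{\detlb}{\mathsf{detLB}}
\newcommand{\speclb}{\mathsf{specLB}}
\newcommand{\diag}{\mathsf{diag}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof That the Determinant Lower Bound\\ Nearly Captures Hereditary Discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{titlepage}
\maketitle

\begin{abstract}
Jiang and Reis [SOSA, 2022] proved that for every matrix $A \in \setR^{m \times n}$ one can efficiently find a coloring whose discrepancy is within a factor $O(\sqrt{\log (m) \cdot \log (n)})$ of the determinant lower bound of Lov\'asz, Spencer, and Vesztergombi [European J. Combin., 1986]. Their proof combines semidefinite duality, a random walk and a martingale tail bound. We give a short proof that needs none of these. We exhibit an explicit function on the cube $[-1,1]^n$ which, by the Cauchy--Binet formula, has a direction of negative curvature at every point other than a vertex. Its minimizers are therefore colorings, and they satisfy the bound. Greedy descent on the same function gives a deterministic polynomial-time algorithm.
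\end{abstract}
\thispagestyle{empty}
\end{titlepage}

\section{Introduction}

A {\em coloring} of the columns of $A \in \setR^{m \times n}$ is a vector $\bm{x} \in \{-1,+1\}^n$, and the {\em discrepancy} $\disc(A)$ is the least value of $\|A\bm{x}\|_\infty$ over all colorings. The {\em hereditary discrepancy} $\herdisc(A)$ is the largest discrepancy of a matrix formed by some of the columns of $A$. Lov\'asz, Spencer, and Vesztergombi~\cite{lsv86} showed that it is at least half of the {\em determinant lower bound}
\[
\detlb(A) := \max \big\{ |\det(B)|^{1/k} \;:\; k \geq 1,\ B \text{ is a } k \times k \text{ submatrix of } A \big\}.
\]
Matou\v{s}ek~\cite{m13} used Bansal's algorithm~\cite{b10} to prove a converse with a loss of $O(\log(mn)\sqrt{\log (n)})$, and Jiang and Reis~\cite{jr22} reduced the loss to $O(\sqrt{\log (m) \cdot \log (n)})$. This is optimal for $n \leq m \leq 2^{n^{1-\delta}}$ and any fixed $\delta > 0$, as shown by Li and Nikolov~\cite{ln23}.

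We give a simpler proof of the theorem of Jiang and Reis, including its algorithmic part.

\begin{theorem} \label{thm:main}
There is a deterministic polynomial-time algorithm that, on input $A \in \setR^{m \times n}$, returns a coloring $\bm{x}$ with $\|A\bm{x}\|_\infty \leq 30 \sqrt{\log(2m) \cdot \log(n+1)} \cdot \detlb(A)$.
\end{theorem}

Deleting columns cannot increase $\detlb$, so the theorem bounds hereditary discrepancy as well.

\begin{corollary} \label{cor:herdisc}
Every $A \in \setR^{m \times n}$ satisfies $\herdisc(A) \leq O(\sqrt{\log(2m) \cdot \log(n+1)}) \cdot \detlb(A)$.
\end{corollary}

\paragraph{Comparison with earlier proofs.}
The proof in~\cite{jr22} is the simplest earlier one that we know. It introduces a semidefinite program for partial vector colorings and bounds its value by applying the Cauchy--Binet formula to a truncated optimal dual solution. It then rounds the program by a random walk, whose analysis uses a lemma of~\cite{b10} on halving the number of uncolored elements, a division of time into epochs, and Freedman's inequality. Of all this we keep only the Cauchy--Binet estimate, which goes back to~\cite{m13} and is reproved in Lemma~\ref{lem:spec_det}. The rest is replaced by one inequality for one potential function (Lemma~\ref{lem:descent}).

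Several ingredients of that potential are borrowed. The hyperbolic cosine is due to Spencer~\cite{s77}, and Bansal and Spencer~\cite{bs13} derandomized the walk of~\cite{b10} while still solving semidefinite programs. Steering a deterministic walk by the spectrum of an exponentially reweighted matrix is the method of Levy, Ramadas, and Rothvoss~\cite{lrr17}, developed further by Pesenti and Vladu~\cite{pv23}. Larsen~\cite{l17,l22} used eigenvectors to get hereditary guarantees, in $\ell_2$ and, with larger logarithmic factors, in $\ell_\infty$. Reis and Song~\cite{rs26} proved Spencer's theorem by applying the second derivative test to the minimizer of a potential involving $n - \|\bm{x}\|_2^2$; see also Guillen and Kobzar~\cite{gk26} for a variational argument of this kind. Our contribution is the observation that the {\em logarithm} of $1+n - \|\bm{x}\|_2^2$ has just the curvature needed to absorb the Cauchy--Binet estimate, however many elements remain uncolored.

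\paragraph{Overview of proof of Theorem~\ref{thm:main}.}
Let $\bm{a}_1, \dots, \bm{a}_m$ be the rows of $A$. We pass through the weighted {\em spectral lower bound} (see~\cite{nt15}),
\[
\sigma = \speclb(A) := \max_{S, \bm{w}} \sqrt{|S| \cdot \lambda_{\min}\big(A_S^\top \diag(\bm{w}) A_S\big)},
\]
where $S$ ranges over nonempty sets of columns and $\bm{w}$ over probability vectors on the rows. Thus for every such $S$ and $\bm{w}$, an eigenvector for the smallest eigenvalue gives a unit vector $\bm{v} \in \setR^n$ supported on $S$ with
\begin{equation} \label{eq:direction}
\sum_{i=1}^m w_i \langle \bm{a}_i, \bm{v} \rangle^2 \leq \frac{\sigma^2}{|S|}.
\end{equation}
Lemma~\ref{lem:spec_det} shows that $\sigma \leq \sqrt{e} \cdot \detlb(A)$, so it suffices to find a coloring that is good in terms of $\sigma$.

Put $\eta := \sqrt{\log(2m)/\log(n+1)}$ and $L := \sqrt{\log(2m) \cdot \log(n+1)}$. For a scale $\tau > 0$ and a point $\bm{x} \in [-1,1]^n$, define
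\[
Z_\tau(\bm{x}) := \sum_{i=1}^m 2\cosh\Big(\frac{\eta \langle \bm{a}_i, \bm{x} \rangle}{\tau}\Big), \qquad
R(\bm{x}) := 1 + \sum_{j=1}^n (1 - x_j^2),
\]
\[
\Phi_\tau(\bm{x}) := \log Z_\tau(\bm{x}) + \eta^2 \log R(\bm{x}).
\]
The {\em weights at $\bm{x}$} are $w_i := 2\cosh(\eta \langle \bm{a}_i, \bm{x} \rangle/\tau)/Z_\tau(\bm{x})$, and they sum to $1$. Since $2\cosh(y) \geq e^{|y|}$ and $R \geq 1$, we have $\Phi_\tau(\bm{x}) \geq \eta \|A\bm{x}\|_\infty/\tau \geq 0$. Also $\Phi_\tau(\bm{0}) = 2\log(2m)$ for every $\tau$. Hence
\begin{equation} \label{eq:sublevel}
\Phi_\tau(\bm{x}) \leq 2\log(2m) \quad \Longrightarrow \quad \|A\bm{x}\|_\infty \leq 2 \tau L .
\end{equation}

The existence of a good coloring now takes a few lines. Fix $\tau > \sigma$ and let $\bm{x}$ minimize $\Phi_\tau$ over the cube. Suppose that $S = \{j : |x_j| < 1\}$ has size $k \geq 1$, so that $R(\bm{x}) \leq 2k$. Take $\bm{v}$ as in~\eqref{eq:direction} for this $S$ and the weights at $\bm{x}$. The point $\bm{x} + t\bm{v}$ stays in the cube for small $|t|$, and $(\log f)'' \leq f''/f$ gives
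\[
\frac{d^2}{dt^2} \Phi_\tau(\bm{x} + t\bm{v}) \Big|_{t=0}
\leq \frac{\eta^2}{\tau^2} \sum_{i=1}^m w_i \langle \bm{a}_i, \bm{v} \rangle^2 - \frac{2\eta^2}{R(\bm{x})}
\leq \frac{\eta^2}{k} \Big( \frac{\sigma^2}{\tau^2} - 1 \Big) < 0,
\]
contradicting minimality. So $\bm{x}$ is a coloring, and~\eqref{eq:sublevel} applies to it. Letting $\tau \downarrow \sigma$ yields $\disc(A) \leq 2 \sigma L$. With Lemma~\ref{lem:spec_det}, this already proves Corollary~\ref{cor:herdisc}, with constant $2\sqrt{e}$. In Section~\ref{subsec:algorithm} we obtain the algorithm by replacing the second derivative with a second difference.

\paragraph{Notations and preliminaries.}
Logarithms are natural. The matrix $A_{I,S}$ consists of the entries of $A$ in rows $I$ and columns $S$, and $A_S := A_{[m],S}$. We use the elementary bounds $k! \geq (k/e)^k$ and $\cosh(b) \leq 1 + b^2$ for $|b| \leq 1$. The algorithm is described in exact real arithmetic; Remark~\ref{rem:precision} treats finite precision.

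\section{Proof of Theorem~\ref{thm:main}}

The theorem follows from Lemmas~\ref{lem:algorithm} and~\ref{lem:spec_det} below, since $18\sqrt{e} < 30$.

\subsection{The Algorithm}
\label{subsec:algorithm}

\begin{lemma} \label{lem:algorithm}
Given $A \in \setR^{m \times n}$, one can find a coloring $\bm{x}$ with $\|A\bm{x}\|_\infty \leq 18 L \cdot \speclb(A)$ in deterministic polynomial time.
\end{lemma}

The case $A = 0$ is trivial, so scale $A$ to have $\max_{i,j} |a_{ij}| = 1$. Then $1 \leq \sigma \leq \sqrt{n}$. For the lower bound, take $S$ to be one column and put all the weight on one row. For the upper bound, note that the trace of $A_S^\top \diag(\bm{w}) A_S$ is at most $n$. Set
\[
s := \frac{1}{m+n}, \qquad \eps := \frac{\eta^2 s^2}{16 n},
\]
and call a coordinate $j$ {\em alive} at $\bm{x}$ if $|x_j| \leq 1 - s$. Algorithm~\ref{alg:descent} takes steps of length $s$ that lower the potential. It does not know $\sigma$, so it doubles $\tau$ whenever it is stuck. Only alive coordinates move, each by at most $s$, and therefore all points it considers lie in the cube.

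\begin{algorithm}[ht]\caption{$\textsc{GreedyDescent}(A)$}\label{alg:descent}
\begin{algorithmic}[1]
\State $\bm{x} \leftarrow \bm{0}$, $\tau \leftarrow 1$
\While{the set $S$ of alive coordinates is nonempty}
  \State $\bm{w} \leftarrow$ the weights at $\bm{x}$
  \State $\bm{v} \leftarrow$ a unit eigenvector for $\lambda_{\min}(A_S^\top \diag(\bm{w}) A_S)$, padded with zeros
  \State $\bm{x}' \leftarrow$ whichever of $\bm{x} + s\bm{v}$ and $\bm{x} - s\bm{v}$ has smaller $\Phi_\tau$
  \State \textbf{if} $\Phi_\tau(\bm{x}') \leq \Phi_\tau(\bm{x}) - \eps$ \textbf{then} $\bm{x} \leftarrow \bm{x}'$ \textbf{else} $\tau \leftarrow 2\tau$
\EndWhile
\State \textbf{Return} the vector of signs of $\bm{x}$
\end{algorithmic}
\end{algorithm}

\begin{lemma} \label{lem:descent}
In any iteration with $\tau \geq 4\sigma$, we have $\Phi_\tau(\bm{x}') \leq \Phi_\tau(\bm{x}) - 3\eps$.
\end{lemma}

\begin{proof}
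Let $k := |S|$ and $b_i := \eta s \langle \bm{a}_i, \bm{v} \rangle/\tau$. Since $\eta^2 \leq \log_2(2m) \leq m$ and $\tau \geq 1$, we have $|b_i| \leq s\sqrt{mn} \leq 1$. The identity $\cosh(y+b) + \cosh(y-b) = 2\cosh(y)\cosh(b)$ and~\eqref{eq:direction} give
\[
\frac{Z_\tau(\bm{x} + s\bm{v}) + Z_\tau(\bm{x} - s\bm{v})}{2 Z_\tau(\bm{x})}
= \sum_{i=1}^m w_i \cosh(b_i)
\leq 1 + \sum_{i=1}^m w_i b_i^2
\leq 1 + \frac{\eta^2 s^2}{16 k}.
\]
A coordinate that is not alive has $1 - x_j^2 \leq 2s$, so $R(\bm{x}) \leq 1 + k + 2sn \leq 4k$. Hence
\[
\frac{R(\bm{x} + s\bm{v}) + R(\bm{x} - s\bm{v})}{2 R(\bm{x})} = 1 - \frac{s^2}{R(\bm{x})} \leq 1 - \frac{s^2}{4k}.
\]
By concavity of the logarithm and $\log(1+t) \leq t$, we conclude that
\[
\frac{\Phi_\tau(\bm{x} + s\bm{v}) + \Phi_\tau(\bm{x} - s\bm{v})}{2} - \Phi_\tau(\bm{x})
\leq \frac{\eta^2 s^2}{16k} - \frac{\eta^2 s^2}{4k}
= -\frac{3\eta^2 s^2}{16k} \leq -3\eps . \qedhere
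\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:algorithm}]
By Lemma~\ref{lem:descent}, the scale is doubled only when $\tau < 4\sigma$. So $\tau < 8\sigma$ throughout, and there are at most $\log_2(8\sqrt{n})$ doublings. The quantity $\Phi_\tau(\bm{x})$ starts at $2\log(2m)$ and is nonnegative. Doubling $\tau$ cannot increase it, and each move lowers it by at least $\eps$. The number of moves is therefore at most $2\log(2m)/\eps = 32 n (m+n)^2 \log(n+1)$.

When the loop ends, \eqref{eq:sublevel} gives $\|A\bm{x}\|_\infty \leq 16 \sigma L$. No coordinate is alive, so taking signs changes each entry of $A\bm{x}$ by at most $ns \leq 1 \leq 2\sigma L$.
\end{proof}

\begin{remark} \label{rem:precision}
For rational $A$, inverse-polynomial accuracy suffices. An additive error of $1/n$ in~\eqref{eq:direction} changes the bound of Lemma~\ref{lem:descent} by at most $\eta^2 s^2/(\tau^2 n) \leq \eps$, so the weights and the eigenvector may be approximate. Moreover, $\Phi_\tau$ is Lipschitz on the cube with constant $(\eta + 2\eta^2)\sqrt{n}$ for all $\tau \geq 1$. We may thus round $\bm{x} \pm s\bm{v}$ toward zero on a grid of inverse-polynomial mesh, and evaluate $\Phi_\tau$ approximately, at a total cost of at most $\eps/2$ in each test. The test still succeeds whenever $\tau \geq 4\sigma$, and each move lowers the true potential by at least $\eps/2$. The guarantee is unchanged, and the bound on the number of moves doubles.
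\end{remark}

\subsection{Bounding the Smallest Eigenvalue}
\label{subsec:eigenvalue}

It remains to compare $\speclb(A)$ with $\detlb(A)$. The calculation below is the one applied in~\cite{m13,jr22} to the weights of a dual solution. It holds for arbitrary weights.

\begin{lemma} \label{lem:spec_det}
Every $A \in \setR^{m \times n}$ satisfies $\speclb(A) \leq \sqrt{e} \cdot \detlb(A)$.
\end{lemma}

\begin{proof}
Fix a probability vector $\bm{w}$ and a set $S$ of $k \geq 1$ columns. Write $D := \detlb(A)$ and $M := A_S^\top \diag(\bm{w}) A_S$. As $M$ is positive semidefinite, the Cauchy--Binet formula gives
\[
\lambda_{\min}(M)^k \leq \det(M)
= \sum_{\substack{I \subseteq [m] \\ |I| = k}} \det(A_{I,S})^2 \prod_{i \in I} w_i
\leq \frac{D^{2k}}{k!} \Big( \sum_{i=1}^m w_i \Big)^k
\leq \Big( \frac{e D^2}{k} \Big)^k .
\]
Here the sum over $I$ is empty if $k > m$, and the middle inequality holds because expanding $(\sum_i w_i)^k$ produces every product of $k$ distinct weights $k!$ times. Taking $k$-th roots gives $k \cdot \lambda_{\min}(M) \leq e D^2$.
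\end{proof}

\end{document}
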